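\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\LD}{\mathrm{LD}}

\title{\textbf{Full Information Equivalence\\ with Delegation of Votes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Direct voting aggregates information in large elections only if, in essence, a hyperplane separates the signal distributions of the states in which the two alternatives are correct. We show that liquid democracy needs no such condition. For arbitrary states and signals, its best equilibrium does as well in the limit as an observer of all private information. This holds with no identifiable experts and with privately known partisans, provided that each partisan camp has a known expected share below one half. The source of the gain is transitivity. If a ballot may be transferred at most $d$ times, information can be aggregated exactly when polynomials of degree $d+1$ separate the states. Direct democracy thus corresponds to degree one, representative democracy to degree two, and liquid democracy to unrestricted degree. We also give a necessary and sufficient condition for aggregation when the partisan shares are uncertain.
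\end{abstract}

\section{Introduction}

Under liquid democracy a voter may cast her ballot or hand it to another voter, who may hand it on in turn. The usual argument for the system is that ballots will travel to those who know more. \citet{DKRX} study this argument in equilibrium, in an electorate of truth-seeking and partisan voters. They show that the best equilibrium of liquid democracy is never worse than that of direct or representative democracy, and is strictly better in some committees.

This leaves open how much delegation can achieve. With two states and ex ante identical voters, a large direct election already finds the correct alternative, so delegation can only reduce an error that vanishes anyway. With richer information, direct elections can fail however large they are. \citet{BBS} show that a large family of scoring rules can aggregate information only under a restrictive linearity condition. For two alternatives, a hyperplane must separate the signal distributions of the states that favor one alternative from those of the states that favor the other. The condition fails if a policy is right only in moderate circumstances, if its value is a product of two unknown quantities, or if it has to meet two separate requirements.

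Our main result is that delegation removes this obstacle in every environment. The best equilibrium of liquid democracy is asymptotically as accurate as an observer who sees all signals (Theorem \ref{thm:universal}). We only require that each partisan camp has a known expected share below one half, and the bound of one half cannot be relaxed. Nobody is known to be better informed than anybody else, and any delegate may turn out to be a partisan.

The reason is that delegation multiplies probabilities. Suppose one voter delegates only after certain signals, and her delegate votes only after certain signals. The first ballot is then cast with a probability that is a product of two signal probabilities. Longer chains give longer products, and the count adds them up. We show that every polynomial in the signal distribution is exactly the expected margin of some finite team of voters.

Our second result is a converse that covers all strategies. If a ballot may be transferred at most $d$ times, information can be aggregated if and only if polynomials of degree $d+1$ separate the states, up to an arbitrarily small probability (Theorem \ref{thm:degree}). The three systems therefore compare as follows.
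\begin{center}
\begin{tabular}{ll}
\hline
System & Separation needed to aggregate information\\
\hline
Direct democracy & linear\\
Representative democracy, proxy voting & quadratic\\
At most $d$ transfers & degree $d+1$\\
Liquid democracy & distinct signal distributions suffice\\
\hline
\end{tabular}
\end{center}
Each additional transfer strictly enlarges the set of environments in which the election succeeds, and in a simple example no finite number of transfers is enough.

The difficulty in the converse is that delegation can create large, random and correlated blocks of votes. The margin need not be close to its mean, so the mean might seem a poor guide to who wins. We prove that, with partisans on both sides, the margin falls on each side of its mean with a probability that is bounded below uniformly over all electorates and all strategies (Lemma \ref{lem:anti}). The same bound lets us treat aggregate uncertainty about the partisans. There, information can be aggregated if and only if sequential tests, which stop whenever they meet a partisan, can give an expected verdict of the correct sign (Theorem \ref{thm:tests}).

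All our positive results concern best equilibria. They do not exclude bad equilibria, and we show that the gains require a division of roles among identical voters.

Section \ref{sec:lit} reviews related work and Section \ref{sec:model} sets out the model. Sections \ref{sec:known} and \ref{sec:uncertain} treat known and uncertain partisan shares, and Section \ref{sec:conc} concludes. The longer proofs are in the Appendix.

\section{Related Literature}\label{sec:lit}

The strategic analysis of the Condorcet Jury Theorem goes back to \citet{ASB} and \citet{FP96,FP97}. We use two ideas from this literature. Truth-seeking voters can offset a known partisan bias \citep{FP96}, and an optimal profile of a common-interest game is an equilibrium \citep{McL}. \citet{FP97} also show that uncertainty about the distribution of preferences can prevent aggregation. The closest paper on general information structures is \citet{BBS}, whose condition for two alternatives corresponds to the case $d=0$ of Theorem \ref{thm:degree}. \citet{BLMX} show that divisible votes improve aggregation. We will see that divisible votes remain subject to the linearity condition.

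We take the delegation game from \citet{DKRX}. They mostly study delegation that depends on the precision of a signal but not on its content. They also give a five-voter example in which conditioning on the content does better, and that example is our starting point. \citet{Mooers} prove that, in finite two-state committees with known experts, delegation can strictly improve on universal voting. A literature in computer science evaluates delegation rules that are based on voters' competence \citep{Kahng,CM,Berinsky}, recently also when a later public signal changes that competence \citep{Gilbert}. To our knowledge, no earlier work characterizes the information structures in which delegation leads to aggregation, or relates them to the length of delegation chains.

Several tools come from elsewhere. The link between $k$ independent observations and polynomials of degree $k$ is classical in unbiased estimation \citep{Halmos}, and \citet{MP} study the related question of which functions of an unknown probability a finite automaton can simulate. In an election there are additional constraints: every intermediary has a ballot of her own, and any of them may be a partisan. Our lower bound combines the inequality of \citet{ES} with a tree-graph bound of the kind introduced for percolation by \citet{AN}.

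\section{A model of delegation in large elections}\label{sec:model}

There are $N\ge2$ voters and two alternatives, $A$ and $B$. A state $\theta$ is drawn from a prior $\mu$ on a measurable space $\Theta$. We write $y(\theta)=1$ if $A$ is correct and $y(\theta)=-1$ if $B$ is correct. When $\Theta$ is finite, $\mu$ has full support.

\textbf{Types.} Given $\theta$, types are independent, identically distributed and private. A voter is an $A$-partisan with probability $\alpha(\theta)$, a $B$-partisan with probability $\beta(\theta)$, and an \emph{independent} with probability $\lambda(\theta)=1-\alpha(\theta)-\beta(\theta)$. A partisan gets payoff 1 if her alternative wins, an independent gets 1 if the correct alternative wins, and payoffs are otherwise 0.\footnote{Stakes that vary with the state can be absorbed into the prior.} An independent observes a signal $s\in S$ with distribution $P_\theta$. The space $S$ is standard Borel, and the $P_\theta$ have jointly measurable densities with respect to a $\sigma$-finite measure $\nu$. A privately known precision, as in \citet{DKRX}, can be part of the signal. We say that \emph{shares are known} if $\alpha$ and $\beta$ do not depend on $\theta$.

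\textbf{Ballots.} Voters act simultaneously. Each votes for $A$, votes for $B$, abstains, or delegates to another voter of her choice. The \emph{direct vote} $X_i$ of voter $i$ is $1$ if she votes for $A$, $-1$ if she votes for $B$, and $0$ otherwise.

Fix $d\in\{0,1,\dots,\infty\}$. Under the rule $\LD_d$, the \emph{route} of $j$'s ballot is the longest sequence of distinct voters $j=i_0,i_1,\dots,i_\ell$ with $\ell\le d$ in which each voter delegates to the next. The ballot is worth $X_{i_\ell}$. Ballots that enter a cycle, or are still uncast after $d$ transfers, thus count as abstentions. If $F_i$ is the number of routes that contain $i$, the \emph{margin} is
\begin{equation}\label{eq:T}
T=\sum_i F_iX_i .
\end{equation}
Alternative $A$ wins if $T>0$, $B$ wins if $T<0$, and a fair coin breaks ties.

\textbf{The three systems.} Liquid democracy is $\LD_\infty$. Direct democracy is $\LD_0$, where delegating is the same as abstaining. Proxy voting is $\LD_1$. Representative democracy is $\LD_1$ with a fixed set $\mathcal J$ of representatives, who cannot delegate and are the only voters to whom others can delegate.\footnote{In \citet{DKRX}, non-representatives support an alternative by delegating to a mechanical representative who always votes for it. This is equivalent to voting directly.}

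\textbf{Equilibrium.} A strategy assigns a lottery over actions to each type, measurably. An \emph{equilibrium} is a Bayes Nash equilibrium in strategies that are not weakly dominated. We use the following fact repeatedly:
\begin{quote}
(M) Whether a route contains $i$ does not depend on $i$'s action, and her action affects only the ballots whose routes contain her. Hence, whatever the others do, she maximizes $T$ by voting for $A$ and minimizes it by voting for $B$.
\end{quote}
Voting for her own side is therefore weakly dominant for a partisan; it is strictly best if all others abstain. From now on a \emph{profile} is a strategy profile in which partisans do so. Its \emph{error} is the ex ante probability that the wrong alternative wins.

\begin{lemma}\label{lem:best}
Under each of these rules and for every $N$, some profile minimizes the error and is an equilibrium.
\end{lemma}

Let $L_d(N)$ be the error of this best equilibrium under $\LD_d$. The rule attains \emph{full information equivalence} (FIE) if $L_d(N)\to0$ as $N\to\infty$.

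\section{Known partisan shares}\label{sec:known}

In this section shares are known and $\alpha,\beta<1/2$. With $b=\alpha-\beta$, this says that $|b|<\lambda$. The restriction is necessary. If $\alpha\ge1/2$, the $A$-partisans' own ballots make $A$ win with probability at least $1/2$ in every state.

\textbf{Polynomials.} A \emph{linear statistic} is a function $\langle\phi\rangle(\theta)=\int\phi\,dP_\theta$, where $\phi$ is bounded and measurable. Constants are linear statistics. A \emph{polynomial of degree at most $k$} is a finite linear combination of products of $k$ linear statistics. For finite $S$ these are the ordinary polynomials in the signal probabilities.

\textbf{The benchmark.} Let $\mathcal F$ be the $\sigma$-field on $\Theta$ generated by the linear statistics. It describes what is known to someone who knows $P_\theta$. Let $h=1$ where $\E[y\mid\mathcal F]\ge0$ and $h=-1$ elsewhere, and put
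\[
L^*=\mu(h\ne y).
\]
For any procedure that is based on the voters' types, the probability of choosing $A$ in state $\theta$ is $\mathcal F$-measurable. So no procedure has error below $L^*$. We call the environment \emph{identified} if $L^*=0$. For finite $\Theta$ this means that states with different correct alternatives have different signal distributions.

\subsection{Liquid democracy}

We begin with an example.

\begin{example}\label{ex:compromise}
There are no partisans. The state is $0.2$, $0.5$ or $0.8$, with probabilities $\frac14,\frac12,\frac14$. A signal equals 1 with probability $\theta$ and 0 otherwise. Alternative $A$ is a compromise that is correct only if $\theta=0.5$. Under direct democracy every profile has error at least $1/4$, for every $N$.\footnote{For each voter draw one signal from $P_{0.2}$ and one from $P_{0.8}$, together with the resulting actions. Use a fair coin to allocate her two draws to two new electorates. Each new electorate is distributed as in state $0.5$, and their margins have the same sum as the two original margins. If a common coin breaks ties, at least one of the four elections is wrong. The errors in the three states thus satisfy $e_{0.2}+e_{0.8}+2e_{0.5}\ge1$.} Now divide the voters into teams of four, who abstain except as follows.
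\begin{itemize}
\item Voter 1 delegates to voter 2 if her signal is 1.
\item Voter 2 votes for $A$ if her signal is 0.
\item Voter 3 votes for $B$ if her signal is 0.
\item Voter 4 votes for $B$ with probability $1/5$.
\end{itemize}
The own ballots of voters 2 and 3 cancel in expectation. A team's expected margin is therefore $\theta(1-\theta)-1/5$, which equals $-0.04$, $0.05$ and $-0.04$ in the three states. By the law of large numbers the error tends to zero.
\end{example}

The construction is general. A \emph{chain} is a list of voters in which each may delegate only to the next and the last never delegates. A \emph{team} is a finite collection of disjoint chains, with a strategy for each member.

\begin{prop}\label{prop:chains}
Let $d$ be finite and let $g$ be a polynomial of degree at most $d+1$.
\begin{enumerate}
\item There is a team, made of chains of at most $d+1$ voters, whose expected margin equals $g(\theta)$ in every state.
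\item There is $c>0$ such that, for all large $N$, some profile made of such chains satisfies
\[
\Pr\nolimits_\theta\big(g(\theta)\,T\le0\big)\le\exp\big(-cNg(\theta)^2\big)\qquad\text{for all }\theta.
\]
\end{enumerate}
\end{prop}

The proof is in the Appendix. A chain of $k$ voters produces a product of $k$ linear statistics through the ballot of its first member. It also produces two unwanted terms: the other members' own ballots, and the ballots that are captured by partisans along the way. Both have degree below $k$, so shorter chains can cancel them exactly.

\begin{thm}\label{thm:universal}
If shares are known and $\alpha,\beta<1/2$, then $L_\infty(N)\to L^*$. In particular, liquid democracy attains FIE in every identified environment. If $\Theta$ is finite and $d\ge|\Theta|-2$, there is $c>0$ such that $L_d(N)\le L^*+e^{-cN}$ for all large $N$.
\end{thm}

\begin{proof}
The polynomials form an algebra of bounded functions that contains the constants and generates $\mathcal F$. By the functional monotone class theorem they are dense in $L^1(\mathcal F,\mu)$. Given $\varepsilon>0$, choose a polynomial $g$ with $\E|g-h|\le\varepsilon$. Then $\mu(gh\le0)\le\varepsilon$, and so $\mu(yg\le0)\le L^*+\varepsilon$. Lemma \ref{lem:best}, Proposition \ref{prop:chains} and dominated convergence give
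\[
\limsup_N L_\infty(N)\le\mu(yg\le0)\le L^*+\varepsilon .
\]
Since $L_\infty(N)\ge L^*$, the first claim follows.

If $\Theta$ is finite, let $P^1,\dots,P^r$ be the distinct signal distributions and let $h_k$ be the value of $h$ at $P^k$. For $k\ne l$ choose a linear statistic $z_{kl}$ that equals 1 at $P^k$ and 0 at $P^l$. The polynomial $\sum_kh_k\prod_{l\ne k}z_{kl}$ equals $h$ and has degree at most $r-1\le d+1$. Apply Proposition \ref{prop:chains} to it.
\end{proof}

The construction needs no concentration of power, since with chains of $d+1$ voters nobody ever holds more than $d+1$ ballots. It also needs few links. The proofs remain valid if voters sit on a line and can delegate only to their right-hand neighbor. The best equilibrium does at least as well as the chains, although it need not itself consist of chains.

\subsection{Direct democracy, representative democracy and short chains}

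To see what shorter routes can do, fix any profile and a state. Let $\pi_{ij}$ be the probability that $i$ delegates to $j$. The probability that $j$'s route contains $i$ is
\begin{equation}\label{eq:G}
G_{ji}=\sum_{j=i_0,\dots,i_\ell=i}\ \prod_{k=0}^{\ell-1}\pi_{i_ki_{k+1}},
\end{equation}
where the sum is over sequences of distinct voters with $\ell\le d$. Put $f_i=\E_\theta F_i=\sum_jG_{ji}\ge1$. By (M), $F_i$ is independent of $i$'s type and action, so \eqref{eq:T} gives
\begin{equation}\label{eq:mean}
\E_\theta T=\sum_if_i(\theta)\,\E_\theta X_i .
\end{equation}
With known shares, $\pi_{ij}$ and $\E_\theta X_i$ are linear statistics. Hence $\E_\theta T$ is a polynomial of degree at most $d+1$. The next lemma shows that its sign matters however the ballots are concentrated. The lemma does not use the standing assumptions of this section.

\begin{lemma}\label{lem:anti}
Fix a state with $\alpha,\beta>0$ and let
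\[
\kappa=\frac{\alpha^2\beta^2}{3(\alpha+\beta)} .
\]
For every $N$, every $d\le\infty$ and every profile, $\Pr_\theta(T<\E_\theta T)\ge\kappa$ and $\Pr_\theta(T>\E_\theta T)\ge\kappa$. Consequently, if $y(\theta)\E_\theta T\le0$, the wrong alternative wins in state $\theta$ with probability at least $\kappa$.
\end{lemma}

The idea is that partisans control the fluctuations from both sides. They cut routes short, which bounds the variance of $T$ by a multiple of $\sum_if_i^2$. They also cast the ballots they capture for a random side, which makes $\E_\theta|T-\E_\theta T|$ at least a multiple of $(\sum_if_i^2)^{1/2}$. The deviations from the mean therefore cannot all come from rare events.

For finite $d$ define
\[
\rho_d=\inf\big\{\mu(yg\le0):\ g\text{ is a polynomial of degree at most }d+1\big\}.
\]

\begin{thm}\label{thm:degree}
Suppose shares are known, $0<\alpha,\beta<1/2$, and $d$ is finite. Then
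\[
L_d(N)\ge\kappa\rho_d\quad\text{for every }N,\qquad\qquad\limsup_NL_d(N)\le\rho_d .
\]
Hence $\LD_d$ attains FIE if and only if $\rho_d=0$. For representative democracy both bounds hold with $d=1$: the first for every $\mathcal J$, and the second whenever $|\mathcal J|/N$ stays bounded away from 0 and 1.
\end{thm}

\begin{proof}
By Lemma \ref{lem:anti}, any profile has error at least $\kappa\,\mu(y\,\E_\theta T\le0)$. This is at least $\kappa\rho_d$ by \eqref{eq:G} and \eqref{eq:mean}. The upper bound follows from Proposition \ref{prop:chains} and dominated convergence.

A profile of representative democracy is a profile of $\LD_1$, so the lower bound applies to it. For the upper bound, take the team of Proposition \ref{prop:chains} for a polynomial of degree at most two. Form a number of copies proportional to $N$, with the second member of every two-voter chain in $\mathcal J$ and the first outside it. Give each remaining voter an expected direct vote of zero, which is possible because $|b|<\lambda$. The law of large numbers concludes the proof.
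\end{proof}

The proof of Lemma \ref{lem:anti} is unchanged if independents can cast any direct vote in $[-1,1]$. So the lower bound for $d=0$ also applies to divisible votes.

For finite $\Theta$, the condition $\rho_d=0$ says that some polynomial of degree at most $d+1$ has the correct sign in every state. Suppose signals are binary, the probabilities of signal 1 in the $k$ states are $q_1<\dots<q_k$, and the correct alternative alternates. A separating polynomial needs $k-1$ roots, so FIE holds if and only if $d\ge k-2$. Every step of the hierarchy is therefore strict, and the number of transfers in Theorem \ref{thm:universal} is optimal.

With finitely many signals, the characterization also covers electorates without partisans.

\begin{prop}\label{prop:finite}
Suppose shares are known, $0\le\alpha,\beta<1/2$, and $S$ and $d$ are finite. Then $\LD_d$ attains FIE if and only if $\rho_d=0$. If, in addition, every polynomial is either almost surely zero or almost surely nonzero, this holds if and only if some polynomial $g$ of degree at most $d+1$ has $yg>0$ almost surely.
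\end{prop}

\begin{example}\label{ex:two}
The state $(\theta_1,\theta_2)$ is uniform on the unit square and $A$ is a project. Each independent learns about one coordinate $k$, chosen at random: she observes $k$ and a bit that equals 1 with probability $\theta_k$. Polynomials are then ordinary polynomials in $(\theta_1,\theta_2)$, and Proposition \ref{prop:finite} applies.

(a) Suppose the project is worthwhile if $\theta_1\theta_2>1/4$, as when a probability of success times a gain must exceed a cost. No nonzero affine function vanishes along the boundary, so direct democracy fails. One transfer suffices, and Proposition \ref{prop:chains} with $g=\theta_1\theta_2-1/4$ gives $L_1(N)=O(N^{-1/2})$.

(b) Suppose it is worthwhile if both $\theta_1>1/2$ and $\theta_2>1/2$. Write a separating polynomial as $(\theta_1-\frac12)^m\tilde g$, where $\tilde g$ does not vanish identically on the line $\theta_1=1/2$. The sign changes across the upper half of this line, so $m$ is odd. It does not change across the lower half, so $m$ is even. Hence no separating polynomial exists, and $\LD_d$ fails for \emph{every} finite $d$. By Theorem \ref{thm:universal}, liquid democracy attains FIE.
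\end{example}

\subsection{What efficient delegation requires}

In our chains, delegation depends on the content of the signal and different voters play different roles. Neither feature can be dropped.

\begin{prop}\label{prop:needs}
Suppose shares are known and $0<\alpha,\beta<1/2$. For any $d\le\infty$ and any $N$, a profile has error at least $\kappa\rho_0$ if either
\begin{enumerate}
\item the delegation probabilities $\pi_{ij}$ do not depend on the state, or
\item at each signal, all voters have the same probability of voting for $A$ and the same probability of voting for $B$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case the $f_i$ are constants, so \eqref{eq:mean} is a linear statistic. In the second, $\E_\theta T=\E_\theta X_1\cdot\sum_if_i(\theta)$ has the sign of the linear statistic $\E_\theta X_1$. Apply Lemma \ref{lem:anti}.
\end{proof}

The first case includes any delegation that is based only on identities, or on a precision whose distribution does not depend on the state. The second includes all symmetric profiles. Such delegation can help in finite committees, but it never delivers FIE where direct democracy does not.

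\section{Uncertain partisan shares}\label{sec:uncertain}

We now let $\alpha$ and $\beta$ depend on the state in an arbitrary way. The partisans' contribution can no longer be cancelled exactly. A longer route then has a benefit and a cost: it gathers more signals, and it is more exposed to a bias of unknown direction. The right object is a sequential test in the sense of \citet{Wald}.

\textbf{Tests.} A \emph{test} $\tau$ is a finite rooted tree. Each node assigns to each signal, measurably, a lottery over the verdicts $1,0,-1$ and the children of that node. The test starts at the root and draws a fresh type at each node it visits. If it draws a partisan, it stops with the verdict $1$ for an $A$-partisan and $-1$ for a $B$-partisan. If it draws an independent, it applies the node's lottery to her signal. Let $v_\tau(\theta)$ be the expected verdict. The \emph{depth} of $\tau$ is the largest number of edges on a path from the root. Let $\mathcal T_d$ be the set of tests of depth at most $d$, and put
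\[
r_d=\inf_{\tau\in\mathcal T_d}\mu(y\,v_\tau\le0).
\]
Let $\kappa(\theta)$ be the constant of Lemma \ref{lem:anti} in state $\theta$.

\begin{thm}\label{thm:tests}
Suppose $\alpha(\theta),\beta(\theta)>0$ in every state, and let $d\le\infty$. Then $\limsup_NL_d(N)\le r_d$, and for every $N$
\[
L_d(N)\ge\inf_{\tau\in\mathcal T_d}\int_{\{y v_\tau\le0\}}\kappa(\theta)\,d\mu(\theta).
\]
Hence $\LD_d$ attains FIE if and only if $r_d=0$. If $\Theta$ is finite, exactly one of the following holds.
\begin{enumerate}
\item Some $\tau\in\mathcal T_d$ has $y\,v_\tau>0$ in every state, and $L_d(N)$ tends to zero exponentially fast.
\item For every $N$ and every profile there is a state $\theta$ in which the wrong alternative wins with probability at least $\kappa(\theta)$.
\end{enumerate}
\end{thm}

The theorem reduces a question about all delegation networks of all sizes to a problem for one decision maker. For finite $\Theta$ it is a standard one. Tests can be mixed at the root, so the vectors $(y(\theta)v_\tau(\theta))_{\theta\in\Theta}$ form a convex set. By the separating hyperplane theorem, FIE holds if and only if the optimal stopping problem $\sup_{\tau\in\mathcal T_d}\sum_\theta\xi(\theta)y(\theta)v_\tau(\theta)$ has a positive value for every distribution $\xi$ on $\Theta$.

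With finitely many states, the conclusion of Theorem \ref{thm:universal} for identified environments survives a small amount of uncertainty about the shares. This is because a team's expected margin is continuous in $(\alpha,\beta)$. Large uncertainty is a different matter, as the classical environment shows.

\textbf{Two states and an unknown partisan tilt.} Let $\theta=(y,\zeta)\in\{-1,1\}^2$. The share $\lambda$ is constant and $\alpha-\beta=\zeta t$, where $0\le t\le1-\lambda$. An independent observes a precision $q\in[\frac12,1]$, whose distribution does not depend on $\theta$, and a report that equals $y$ with probability $q$. Let $\Delta=\E[2q-1]$.

\begin{prop}\label{prop:tilt}
In this environment, for every $d\le\infty$, $\LD_d$ attains FIE if and only if $t<\lambda\Delta$.
\end{prop}

Here delegation does not move the threshold at all. It overcomes the complexity of the voters' information, but not partisan noise that is strong enough to mask that information.

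\section{Conclusion}\label{sec:conc}

Delegation is usually viewed as a way of giving more weight to better informed voters. We have shown that it has a second function, which is present even when voters are identical: it makes a single ballot depend on several private signals. With known partisan shares, this lets a one-round majority election match the pooling of all information in the limit. The length of the permitted delegation chains determines exactly which problems the electorate can solve. The result needs no stage of communication of the kind studied by \citet{GY}, in which partisans could misreport. A partisan's dominant strategy is simply to vote for her side.

These gains have a price. Voters must agree on roles, and for complicated problems the teams, and hence the electorate, may have to be very large. Two questions remain open. One is whether voters, or the platforms they use, can find such divisions of roles. The other is what delegation can achieve in equilibrium when the truth-seeking voters disagree about which alternative is correct in some states.

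\begin{thebibliography}{99}
\small
\bibitem[Aizenman and Newman(1984)]{AN} Aizenman, M. and Newman, C.~M. (1984). Tree graph inequalities and critical behavior in percolation models. \emph{Journal of Statistical Physics}, 36:107--143.

\bibitem[Austen-Smith and Banks(1996)]{ASB} Austen-Smith, D. and Banks, J.~S. (1996). Information aggregation, rationality, and the Condorcet jury theorem. \emph{American Political Science Review}, 90:34--45.

\bibitem[Barelli et al.(2022)]{BBS} Barelli, P., Bhattacharya, S., and Siga, L. (2022). Full information equivalence in large elections. \emph{Econometrica}, 90:2161--2185.

\bibitem[Berinsky et al.(2025)]{Berinsky} Berinsky, A., Halpern, D., Halpern, J.~Y., Jadbabaie, A., Mossel, E., Procaccia, A.~D., and Revel, M. (2025). Tracking truth with liquid democracy. \emph{Management Science}. arXiv:2107.11868.

\bibitem[Bouton et al.(2024)]{BLMX} Bouton, L., Llorente-Saguer, A., Mac\'e, A., and Xefteris, D. (2024). Voting rights, agenda control and information aggregation. \emph{Journal of the European Economic Association}, 22:2598--2647.

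\bibitem[Caragiannis and Micha(2019)]{CM} Caragiannis, I. and Micha, E. (2019). A contribution to the critique of liquid democracy. In \emph{Proceedings of IJCAI}.

\bibitem[Dhillon et al.(2023)]{DKRX} Dhillon, A., Kotsialou, G., Ravindran, D., and Xefteris, D. (2023). Information aggregation with delegation of votes. arXiv:2306.03960.

\bibitem[Efron and Stein(1981)]{ES} Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Annals of Statistics}, 9:586--596.

\bibitem[Feddersen and Pesendorfer(1996)]{FP96} Feddersen, T. and Pesendorfer, W. (1996). The swing voter's curse. \emph{American Economic Review}, 86:408--424.

\bibitem[Feddersen and Pesendorfer(1997)]{FP97} Feddersen, T. and Pesendorfer, W. (1997). Voting behavior and information aggregation in elections with private information. \emph{Econometrica}, 65:1029--1058.

\bibitem[Gerardi and Yariv(2007)]{GY} Gerardi, D. and Yariv, L. (2007). Deliberative voting. \emph{Journal of Economic Theory}, 134:317--338.

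\bibitem[Gilbert et al.(2026)]{Gilbert} Gilbert, S., Schmid, S., Schnell, S., Svoboda, J., and Yeo, M. (2026). Liquid democracy under vote correlation: On the fallacies of averaging and the excluded middle. arXiv:2608.16738.

\bibitem[Halmos(1946)]{Halmos} Halmos, P.~R. (1946). The theory of unbiased estimation. \emph{Annals of Mathematical Statistics}, 17:34--43.

\bibitem[Kahng et al.(2021)]{Kahng} Kahng, A., Mackenzie, S., and Procaccia, A.~D. (2021). Liquid democracy: An algorithmic perspective. \emph{Journal of Artificial Intelligence Research}, 70:1223--1252.

\bibitem[McLennan(1998)]{McL} McLennan, A. (1998). Consequences of the Condorcet jury theorem for beneficial information aggregation by rational agents. \emph{American Political Science Review}, 92:413--418.

\bibitem[Mooers et al.(2026)]{Mooers} Mooers, V., Campbell, J., Casella, A., de Lara, L., and Ravindran, D. (2026). Liquid democracy or direct democracy? One theoretical result and two experiments. arXiv:2212.09715, version of June 2026.

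\bibitem[Mossel and Peres(2005)]{MP} Mossel, E. and Peres, Y. (2005). New coins from old: Computing with unknown bias. \emph{Combinatorica}, 25:707--724.

\bibitem[O'Donnell(2014)]{OD} O'Donnell, R. (2014). \emph{Analysis of Boolean Functions}. Cambridge University Press.

\bibitem[Wald(1947)]{Wald} Wald, A. (1947). \emph{Sequential Analysis}. Wiley.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof for Section \ref{sec:model}}

\begin{proof}[Proof of Lemma \ref{lem:best}]
A strategy consists of two lotteries for the partisan types and, for the independent type, finitely many nonnegative elements of $L^\infty(\nu)$ that sum to one. In the weak$^*$ topology these strategies form a compact metrizable space. In each state, the probability of each action is continuous in the strategy. By dominated convergence, the ex ante probability $W$ of a correct outcome is continuous on the space of all strategy profiles. So the set $K$ of profiles that maximize $W$, among those in which partisans vote for their side, is nonempty and compact.

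Suppose voter $i$ changes only the behavior of her independent type. Her ex ante payoff and $W$ then change by the same amount, since only the event that she is independent is affected. Together with (M), this shows that every element of $K$ is a Bayes Nash equilibrium.

Let $(\eta^k)_{k\ge1}$ be dense in the space of all strategy profiles, with partisan behavior unrestricted. Choose $\sigma\in K$ to maximize
\[
\Phi(\sigma)=\sum_i\sum_k2^{-k}\,W(\sigma_i,\eta^k_{-i}).
\]
Suppose $\sigma_i'$ weakly dominates $\sigma_i$. By (M) we may assume that the partisan types of $\sigma_i'$ vote for their side. Then $W(\sigma_i',\cdot)\ge W(\sigma_i,\cdot)$ everywhere, with strict inequality somewhere, and hence at some $\eta^k_{-i}$. So $(\sigma_i',\sigma_{-i})$ lies in $K$ and has a larger value of $\Phi$, a contradiction.
\end{proof}

\subsection{Proofs for Section \ref{sec:known}}

\begin{proof}[Proof of Proposition \ref{prop:chains}]
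(1) We show by induction on $k$ that every polynomial of degree at most $k$ is the expected margin of a team whose chains have at most $\max(k,1)$ voters. Expected margins add when teams are joined.

Let $k=0$. A voter who ignores her signal and does not delegate can be given any expected direct vote in $[b-\lambda,b+\lambda]$. This interval contains a neighborhood of zero. So a constant $a$ is the expected margin of $n$ voters with expected vote $a/n$ each, for $n$ large.

Let $k\ge1$. Split each bounded function into its positive and negative parts, rescale, and divide large coefficients into equal pieces. This writes any polynomial of degree at most $k$ as a finite sum of terms
\[
a\,\langle\phi_1\rangle\cdots\langle\phi_k\rangle,\qquad 0\le\phi_j\le1,\quad|a|\le\lambda^k .
\]
It suffices to produce one such term. Take a chain of voters $1,\dots,k$. If voter $j<k$ is an independent with signal $s$, she delegates to $j+1$ with probability $\phi_j(s)$. If voter $k$ is an independent with signal $s$, she casts the direct vote $\operatorname{sign}(a)$ with probability $|a|\lambda^{-k}\phi_k(s)$. Independents abstain otherwise. The expected value $w_j$ of $j$'s ballot satisfies
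\[
w_k=b+a\lambda^{1-k}\langle\phi_k\rangle,\qquad w_j=b+\lambda\langle\phi_j\rangle\,w_{j+1}\quad(j<k).
\]
Thus $w_j$ has degree at most $k-j+1$, and $w_1-a\langle\phi_1\rangle\cdots\langle\phi_k\rangle$ has degree at most $k-1$. The chain's expected margin is therefore
\[
\sum_jw_j=a\langle\phi_1\rangle\cdots\langle\phi_k\rangle+R,
\]
where $R$ has degree at most $k-1$. Join to it a team with expected margin $-R$, which exists by induction.

(2) Let the team for $g$ have $m$ members, and let $N\ge m$. Form $n=\lfloor N/m\rfloor\ge N/(2m)$ copies of it. Make each remaining voter a one-voter chain with expected vote zero. Then $\E_\theta T=ng(\theta)$. Given $\theta$, the margins of the chains are independent, and a chain of $\ell\le d+1$ voters has a margin in $[-\ell,\ell]$. The squared lengths of these intervals sum to at most $4(d+1)N$. Hoeffding's inequality gives
\[
\Pr\nolimits_\theta\big(g(\theta)T\le0\big)\le\exp\Big(-\frac{n^2g(\theta)^2}{2(d+1)N}\Big)\le\exp\Big(-\frac{Ng(\theta)^2}{8(d+1)m^2}\Big).\qedhere
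\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anti}]
We omit $\theta$ from the notation. Put $p=\alpha+\beta$ and $\|f\|=(\sum_if_i^2)^{1/2}>0$. A voter's \emph{draw} is her type together with her realized action. The draws are independent.

\emph{Step 1: $\Var T\le\|f\|^2/p$.} The Efron--Stein inequality states that $\Var T$ is at most the sum over $i$ of the expected variance of $T$ conditional on all draws but $i$'s. By (M), these other draws determine $F_i$ and confine $T$ to an interval of length $2F_i$. Hence $\Var T\le\sum_i\E F_i^2$.

Suppose that the routes of $j$ and $k$ both contain $i$, and cut both routes at $i$. Let $m$ be the first voter on $j$'s path who also lies on $k$'s path. From $m$ onward the two paths follow the same delegations, so they coincide. We obtain three paths of distinct voters: from $j$ to $m$, from $k$ to $m$, and from $m$ to $i$. Each has at most $d$ steps, and possibly none. No voter is a non-final member of two of them. The probability that three such paths are all followed is thus the product of their probabilities. A union bound and \eqref{eq:G} give
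\[
\Pr(\text{the routes of $j$ and $k$ contain }i)\le\sum_mG_{jm}G_{km}G_{mi}.
\]
Summing over $j$, $k$ and $i$,
\[
\sum_i\E F_i^2\le\sum_mf_m^2\sum_iG_{mi}.
\]
Only independents delegate, so $\sum_j\pi_{ij}\le1-p$ for each $i$. By \eqref{eq:G}, $\sum_iG_{mi}\le\sum_{\ell\ge0}(1-p)^\ell=1/p$. This proves Step 1.

\emph{Step 2: $\E|T-\E T|\ge\delta\|f\|/\sqrt3$, where $\delta=2\alpha\beta/p$.} Generate the draws as follows. First decide who is a partisan, with probability $p$ each, and draw the signals and actions of the independents. This determines all routes, and hence all $F_i$. Then give each voter an independent sign $\epsilon_i$, equal to 1 with probability $\alpha/p$, which is her side if she is a partisan.

Let $T'$ be the margin when the $\epsilon_i$ are replaced by independent copies $\epsilon_i'$. Let $D_i$ indicate that $i$ is a partisan and $\epsilon_i\ne\epsilon_i'$. Then $\E D_i=\delta$, $D_i$ is independent of $F_i$, and by \eqref{eq:T}
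\[
T-T'=2\sum_iF_iD_i\,\epsilon_i .
\]
Conditional on all the $F_i$ and $D_i$, the signs $\epsilon_i$ with $D_i=1$ are independent and uniform. For such signs, Khintchine's inequality states that $\E|\sum a_i\epsilon_i|\ge(\sum a_i^2)^{1/2}/\sqrt3$. Applying it, and then Jensen's inequality for the Euclidean norm,
\[
\E|T-T'|\ge\frac2{\sqrt3}\,\E\Big(\sum_i(F_iD_i)^2\Big)^{1/2}\ge\frac2{\sqrt3}\Big(\sum_i(\E F_iD_i)^2\Big)^{1/2}=\frac{2\delta}{\sqrt3}\|f\|.
\]
Since $T'$ has the distribution of $T$, we also have $\E|T-T'|\le2\,\E|T-\E T|$. This proves Step 2.

\emph{Step 3.} By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\tfrac12\,\E|T-\E T|=\E(\E T-T)_+\le\big(\Var T\cdot\Pr(T<\E T)\big)^{1/2}.
\end{equation}
Steps 1 and 2 now give $\Pr(T<\E T)\ge\delta^2p/12=\kappa$. The other tail is symmetric. Finally, if $y\,\E T\le0$, then $yT<y\,\E T$ implies $yT<0$.
\end{proof}

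\begin{proof}[Proof of Proposition \ref{prop:finite}]
If $\rho_d=0$, FIE follows from Proposition \ref{prop:chains}.

For the converse we use hypercontractivity \citep[Theorem 10.21, with $q=4$]{OD}. Consider independent, finitely valued random variables, each of whose possible values has probability at least $\eta$. If $Z$ is a sum of functions that each depend on at most $k$ of them, then $\E Z^4\le(9/\eta)^k(\E Z^2)^2$.

Since $S$ is finite, every profile is a mixture of pure profiles, so some pure profile has error $L_d(N)$. Under a pure profile, the indicator of each possible route and value of a ballot depends on at most $d+1$ types. The inequality therefore applies to $Z=T-\E_\theta T$, with $k=d+1$ and with $\eta=\eta(\theta)$ the smallest positive probability of a type. By H\"older's inequality,
\[
(\E|Z|)^2\ge\frac{(\E Z^2)^3}{\E Z^4}\ge(\eta/9)^{d+1}\,\E Z^2
\]
unless $Z=0$ almost surely. As in \eqref{eq:CS}, each sign of $Z$ then has probability at least $\kappa'(\theta)=\frac14(\eta(\theta)/9)^{d+1}$. So the error in state $\theta$ is at least $\kappa'(\theta)$ whenever $y\,\E_\theta T\le0$. This is also true if $Z=0$ almost surely, as the error is then at least $1/2$. The function $\kappa'$ is positive and does not depend on $N$. Hence $L_d(N)\to0$ implies $\mu(y\,\E_\theta T\le0)\to0$, and so $\rho_d=0$.

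For the last claim, let $g_n$ have degree at most $d+1$ with $\mu(yg_n\le0)\to0$. Normalize $g_n$ to have norm one in $L^2(\mu)$. These polynomials lie in a finite-dimensional space, so a subsequence converges to a polynomial $g$ of degree at most $d+1$ and norm one. Then $yg\ge0$ almost surely, and $g\ne0$ almost surely by assumption. The reverse implication is immediate.
\end{proof}

\subsection{Proofs for Section \ref{sec:uncertain}}

\begin{proof}[Proof of Theorem \ref{thm:tests}]
\emph{From profiles to tests.} Fix a profile. We build a test that follows the ballot of a uniformly chosen voter. Its non-root nodes are the sequences $(i_0,\dots,i_\ell)$ of distinct voters with $1\le\ell\le d$. At the root, the test picks $i_0$ uniformly and applies her strategy to the observed signal. At the node $(i_0,\dots,i_\ell)$ it applies the strategy of $i_\ell$. A vote or an abstention gives the corresponding verdict. A delegation to $j$ leads to the node $(i_0,\dots,i_\ell,j)$ if that node exists, and to the verdict 0 otherwise.

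A route never repeats a voter, so the types met along it are fresh independent draws. This test therefore lies in $\mathcal T_d$ and has $v_\tau(\theta)=\E_\theta T/N$. Lemma \ref{lem:anti} gives the lower bound on $L_d(N)$. Since $\kappa(\theta)>0$ everywhere, $L_d(N)\to0$ then implies $r_d=0$.

\emph{From tests to profiles.} Let $\tau\in\mathcal T_d$ have $M$ non-root nodes, and fix an integer $K\ge1$. Form a group of $K+M$ voters, with $K$ of them placed at the root and one at each other node. Each independent applies the lottery of her node to her signal. If the result is a verdict, she votes or abstains accordingly. If it is a child, she delegates to the voter placed there. Each of the $K$ ballots that start at the root has expected value $v_\tau(\theta)$. The other $M$ ballots contribute at most $M$ in absolute value.

Form $n=\lfloor N/(K+M)\rfloor$ such groups, and let the remaining independents abstain. Then
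\[
y(\theta)\,\E_\theta T\ge n\big(Ky(\theta)v_\tau(\theta)-M\big)-(K+M).
\]
The margins of the groups are bounded and, given $\theta$, independent. By Hoeffding's inequality, the error tends to zero exponentially fast in every state with $y\,v_\tau>M/K$. Hence $\limsup_NL_d(N)\le\mu(y\,v_\tau\le M/K)$. Letting $K\to\infty$ and taking the infimum over $\tau$ gives $\limsup_NL_d(N)\le r_d$.

\emph{Finite $\Theta$.} If some $\tau\in\mathcal T_d$ has $y\,v_\tau>0$ in every state, take $K$ with $y\,v_\tau>M/K$ in every state. This gives case 1. Otherwise the test built from any profile has $y\,v_\tau\le0$ in some state, and Lemma \ref{lem:anti} gives case 2. The two cases are incompatible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tilt}]
If independents vote for the alternative that they see reported, a voter's expected direct vote is $y\lambda\Delta+\zeta t$. If $t<\lambda\Delta$, this has the sign of $y$, and FIE follows from the law of large numbers.

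Suppose $t\ge\lambda\Delta$, and consider the states $\theta_1=(1,-1)$ and $\theta_2=(-1,1)$. The total variation distance between their signal distributions is $\Delta$. After removing the common part of the two type distributions, what remains under $\theta_1$ is a mass $t$ of $B$-partisans and a mass $\lambda\Delta$ of independents. What remains under $\theta_2$ is a mass $t$ of $A$-partisans and a mass $\lambda\Delta$ of independents.

Match the remaining independents of $\theta_1$ with $A$-partisans of $\theta_2$, and the remaining independents of $\theta_2$ with $B$-partisans of $\theta_1$. Match the leftover mass $t-\lambda\Delta$ of partisans with each other. For any profile, this couples the two elections so that each voter takes the same action in both, or votes for $B$ under $\theta_1$, or votes for $A$ under $\theta_2$.

Change the voters' actions one at a time. By (M), the margin under $\theta_2$ is at least the margin under $\theta_1$. So $A$ wins at least as often in $\theta_2$, where it is wrong, as in $\theta_1$, where it is correct. The errors in the two states sum to at least one, and FIE fails.
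\end{proof}

\end{document}
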